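\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\title{Reducts of the Generic Digraph without Ramsey Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace*{-15mm}
\begin{abstract}
Agarwal proved that the generic digraph has exactly eleven reducts, and described the lattice they form. We give a short, self-contained proof of this theorem, based on the pigeonhole principle and compactness. It uses no Ramsey theorem and no earlier classification. In particular, Thomas' classification of the reducts of the random graph is obtained along the way.
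\end{abstract}

Up to interdefinability, the reducts of a countable $\aleph_0$-categorical structure correspond to the closed permutation groups containing its automorphism group. Thomas found the five reducts of the random graph (\cite{tho91}), and conjectured that the number of reducts is finite for every homogeneous structure in a finite relational language. Bennett treated the random tournament and the random edge-coloured graphs (\cite{ben97}), and Agarwal the generic digraph (\cite{aga16}).

The usual tool for such results is structural Ramsey theory; see the survey \cite{hk25}. Both Thomas' proof and the later proof of his theorem by Bodirsky and Pinsker (\cite{bp10}) depend on it. Agarwal's proof, the only one we know for the generic digraph, takes the classifications for the random graph and the random tournament as input. It then obtains canonical functions (\cite{bpt13}) from the Ne\v{s}et\v{r}il--R\"odl theorem, and goes through their possible behaviours on and between the orbits of an ordered expansion with constants.

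The proof in this paper needs none of these ingredients. We regard a digraph as a colouring of pairs, and a reduct as an equivalence relation on such colourings. After merging the colours which the reduct can exchange freely, we show that the only changes it can make at a single vertex are switchings. The main new step is to apply this fact to an \emph{extra} vertex, adjoined to the structure, whose colours we can vary one at a time. This yields a single formula for all elements of the reduct. The parameters in the formula can be chosen in at most $6+4+1$ ways, so it only remains to exhibit eleven reducts.

Several ideas are borrowed. The theorem and the generators of the groups come from \cite{aga16} and \cite{tho91}, as do the invariants of Section 3, in different notation. Viewing reducts as equivalence relations on finite graphs is standard, and our `large sets' are a variant of the familiar pigeonhole property of the random graph; for both, see \cite{cam13}. The restriction to irreducible groups, the attention to changes at one vertex, and the commutator argument of Lemma \ref{commute} all appear in Lu's Ramsey-theoretic treatment of coloured bipartite graphs (\cite{lu11}), which draws on Bennett's thesis. (We know the thesis only through \cite{aga16} and \cite{lu11}.) Switching with several colours is also studied by Cameron and Tarzi (\cite{ct04}).

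Section 1 sets up the language. Section 2 defines the groups and states the theorem, and Section 3 exhibits eleven different reducts. Section 4, the heart of the paper, shows that there are no more. Section 5 closes with some remarks and questions.

\section{Preliminaries}
\subsection{Notational Conventions}
Functions are composed from right to left. Two functions on the same domain are \emph{almost equal} if they differ at only finitely many arguments. If $\phi$ is a function on tuples from $V$ and $f\in\Sym(V)$, then $\phi^f(x_1,\ldots,x_k)=\phi(f(x_1),\ldots,f(x_k))$.

A \emph{palette} is a finite non-empty set $K$ of \emph{colours}, with a map $a\mapsto a^*$ on $K$ such that $a^{**}=a$. For $\sigma:K\to K$ we put $\sigma^*(a)=\sigma(a^*)^*$, so that $(\sigma\tau)^*=\sigma^*\tau^*$. A \emph{$K$-graph} on a finite or countable set $V$ is a function $d$ giving each ordered pair of distinct vertices a colour, with $d(y,x)=d(x,y)^*$. An \emph{embedding} is a colour-preserving injection. There are two examples to keep in mind.
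\begin{itemize}
\item Digraphs (with no loops, and no edges in both directions) are the $\Z_3$-graphs, where $a^*=-a$. An edge from $x$ to $y$ is recorded as $d(x,y)=1$, and a non-edge as $0$.
\item Graphs are the $\Z_2$-graphs, where $a^*=a$. Edges have colour $1$.
\end{itemize}

Let $v$ be a vertex and let $\sigma:K\to K$ be any map. To \emph{switch $d$ at $v$ by $\sigma$} is to apply $\sigma$ to the colours of all pairs $(v,w)$, and accordingly $\sigma^*$ to the colours of all pairs $(w,v)$. The result is denoted by $S_v^\sigma d$. If $\rho:K\to K$ satisfies $\rho=\rho^*$, then the composite $\rho d$ is also a $K$-graph.

\subsection{The Generic Digraph}
Let $d$ be a $K$-graph on $V$. A \emph{cone over} a finite set $A\subseteq V$ is a set of the form
\[\{y\in V\setminus A: d(x,y)=t(x)\text{ for all }x\in A\},\qquad\text{where } t:A\to K.\]
We call $d$ \emph{generic} if all its cones are infinite. Generic $K$-graphs exist, and the usual back-and-forth argument shows that they are all isomorphic, are homogeneous, and embed every finite $K$-graph (see \cite{hod97}). The generic $\Z_3$-graph is the \emph{generic digraph} $(D,E)$, and the generic $\Z_2$-graph is the random graph.

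A generic $K$-graph stays generic if we delete finitely many vertices, recolour finitely many pairs, switch at a vertex by a permutation, or compose with a permutation $\rho=\rho^*$. Indeed, in each case every new cone differs from some old cone by a finite set.

\begin{Def}
A set $X$ of vertices of a generic $K$-graph is \emph{large} if there is a finite set $F$, called a \emph{witness}, such that $X$ has infinite intersection with every cone over a set disjoint from $F$.
\end{Def}

A set containing all but finitely many elements of a large set is clearly large.

\begin{lem}\label{large} Let $d$ be a generic $K$-graph on $V$.
\begin{enumerate}[(i)]
\item If $X$ is large with witness $F$, and $C$ is a cone over a set $A$ disjoint from $F$, then $X\cap C$ is large. In particular, all cones are large.
\item If a union of finitely many sets is large, then one of the sets is large.
\item Let $c$ be a $K$-graph on $\{w_1,\ldots,w_k\}$ and let $X_1,\ldots,X_k\subseteq V$ be large. Then some embedding of $c$ into $d$ sends each $w_i$ into $X_i$.
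\end{enumerate}
\end{lem}
\begin{proof}
(i) Cones over disjoint sets intersect in a cone over their union, so $F\cup A$ is a witness. For the last statement take $X=V$ and $F=\emptyset$.

(ii) It is enough to consider two sets. Suppose $X_1\cup X_2$ is large with witness $F$, and $X_1$ is not large. Then $X_1\cap C$ is finite for some cone $C$ over a set disjoint from $F$. So $X_2$ contains all but finitely many elements of $(X_1\cup X_2)\cap C$, which is large by (i).

(iii) Let $F$ be the union of witnesses for the $X_i$. Choose the images $y_1,\ldots,y_k$ in turn, taking $y_i\in X_i\setminus F$ in the cone over $\{y_1,\ldots,y_{i-1}\}$ prescribed by $c$.
\end{proof}

\subsection{Reducts}
Let $e$ be a generic $K$-graph on $D$. By a \emph{reduct} of $e$ we mean a group $G$ with $\Aut(e)\leq G\leq\Sym(D)$ which is \emph{closed}: it contains every permutation that agrees on each finite set with some element of $G$. By the Engeler--Ryll-Nardzewski--Svenonius theorem (see \cite{hod97}), these groups correspond, reversing the order, to the first-order reducts of $e$ up to interdefinability.

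\begin{Def}
Fix a reduct $G$ of $e$, and let $d,d'$ be $K$-graphs on the same set. We call them \emph{equivalent}, and write $d\sim d'$, if for every finite set $A$ of vertices there are embeddings $j$ of $d|_A$ and $j'$ of $d'|_A$ into $e$ such that $j'=gj$ for some $g\in G$.
\end{Def}

Since $e$ is homogeneous and $G\geq\Aut(e)$, if such a $g$ exists for one choice of $j$ and $j'$, then one exists for every choice. Hence $\sim$ is an equivalence relation. We will use the following facts freely.
\begin{itemize}
\item Equivalence can be checked on finite subsets.
\item If $d\sim d'$, and one and the same map embeds $c$ into $d$ and $c'$ into $d'$, then $c\sim c'$.
\item A permutation $f$ of $D$ lies in $G$ if and only if $e\sim e^f$.
\end{itemize}
The first two are immediate. For the third, take $j$ to be the inclusion of $A$ and $j'=f|_A$, and recall that $G$ is closed.

\section{Defining the Reducts}
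In this section and the next, $e$ is the $\Z_3$-graph of $(D,E)$, and $\gamma$ is the $\Z_2$-graph of the underlying undirected graph $\Gamma$. Every cone of $\gamma$ contains a cone of $e$, so $\gamma$ is generic.

Any two generic $K$-graphs on $D$ differ by a permutation of $D$. We may therefore fix six permutations as follows, where $o\to o'$ is an edge.
\begin{center}
\begin{tabular}{c|l}
$f$ & defining property\\ \hline
$-$ & $e^f=-e$\\
$sw$ & $e^f$ is $e$ switched at $o$ by $a\mapsto -a$\\
$rot$ & $e^f$ is $e$ switched at $o$ by $a\mapsto a+1$\\
$rev$ & $e^f$ is $e$ with the single edge $o\to o'$ reversed\\
$-_\Gamma$ & $\gamma^f=\gamma+1$\\
$sw_\Gamma$ & $\gamma^f$ is $\gamma$ switched at $o$ by $a\mapsto a+1$
\end{tabular}
\end{center}
Nothing below depends on the choices made, or on using the same vertex $o$ in different rows. For $F\subseteq\Sym(D)$, we write $\gen{F}$ for the least reduct of $(D,E)$ containing $F$.

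\begin{thm}[Agarwal \cite{aga16}]\label{main}
The generic digraph has exactly eleven reducts. Ordered by inclusion, they form the following lattice $\mathcal L$.
\begin{center}
\begin{tikzpicture}[x=1.4cm,y=0.95cm]
\node (bot) at (0,0) {$\Aut(D,E)$};
\node (s) at (-1,1) {$\gen{sw}$};
\node (m) at (1,1) {$\gen{-}$};
\node (r) at (2.6,1) {$\gen{rot}$};
\node (sm) at (0,2) {$\gen{sw,-}$};
\node (g) at (0,3) {$\Aut(\Gamma)$};
\node (mr) at (2.6,3) {$\gen{-,rot}$};
\node (gs) at (-1,4) {$\gen{sw_\Gamma}$};
\node (gm) at (1,4) {$\gen{-_\Gamma}$};
\node (gsm) at (0,5) {$\gen{sw_\Gamma,-_\Gamma}$};
\node (top) at (0,6.2) {$\Sym(D)$};
\foreach \u/\v in {bot/s,bot/m,bot/r,s/sm,m/sm,sm/g,g/gs,g/gm,gs/gsm,gm/gsm,gsm/top,m/mr,r/mr,mr/top}
  \draw (\u)--(\v);
\end{tikzpicture}
\end{center}
\end{thm}

\section{Understanding the reducts}
We tell the reducts apart using $e$, $\gamma$ and three functions on triples of distinct vertices:
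\begin{align*}
\pi(x,y,z)&=e(x,y)\,e(y,z)\,e(z,x)\in\Z_3,\\
s(x,y,z)&=e(x,y)+e(y,z)+e(z,x)\in\Z_3,\\
n(x,y,z)&=\gamma(x,y)+\gamma(y,z)+\gamma(z,x)\in\Z_2.
\end{align*}
Let $\phi$ be one of these five functions. A permutation $f$ \emph{fixes} $\phi$ if $\phi^f=\phi$. It \emph{flips} $\phi$ if $\phi^f=-\phi$ (for $\phi=e,\pi,s$) or $\phi^f=\phi+1$ (for $\phi=\gamma,n$). No permutation does both. Let $G_\phi$ be the group of permutations fixing $\phi$, and $G_\phi^\pm$ the group of those fixing or flipping it. Both contain $\Aut(e)$. Both are closed, since non-membership can be seen on at most two tuples.

\begin{lem}\label{table}
The six permutations act as follows, where a dot means `neither fixes nor flips'.
\begin{center}\upshape
\begin{tabular}{c|ccccc}
 & $e$ & $\pi$ & $s$ & $\gamma$ & $n$\\ \hline
$-$ & flips & flips & flips & fixes & fixes\\
$sw$ & $\cdot$ & fixes & $\cdot$ & fixes & fixes\\
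$rot$ & $\cdot$ & $\cdot$ & fixes & $\cdot$ & $\cdot$\\
$rev$ & $\cdot$ & $\cdot$ & $\cdot$ & fixes & fixes\\
$-_\Gamma$ & $\cdot$ & $\cdot$ & $\cdot$ & flips & flips\\
$sw_\Gamma$ & $\cdot$ & $\cdot$ & $\cdot$ & $\cdot$ & fixes
\end{tabular}
\end{center}
\end{lem}
\begin{proof}
On a triple containing $o$, the two changes made by $sw$ cancel in $\pi$, those made by $rot$ cancel in $s$, and those made by $sw_\Gamma$ cancel in $n$. The other entries `fixes' and `flips' are immediate, so we turn to the dots.

The permutations $sw$, $rot$ and $rev$ change no colour away from $o$, so they flip none of the functions. Take an induced path $o\to y\to z$. On it, $sw$ changes $e$ and $s$, while $rot$ creates a third edge and so changes $e,\pi,\gamma$ and $n$. On a triangle containing $o$ and $o'$, $rev$ changes $e,\pi$ and $s$.

A permutation which fixes or flips one of $e,\pi,s$ preserves the set where that function vanishes. But $-_\Gamma$ sends a transitive triangle, where all three are non-zero, to a triple with no edges. And $sw_\Gamma$ sends a cyclic triangle through $o$, where $\pi\neq0$ and $s=0$, to a triple with just one edge, where $\pi=0$ and $s\neq0$. Finally, $sw_\Gamma$ changes some values of $\gamma$ but not all.
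\end{proof}

Call the set of those of the six permutations which lie in a reduct its \emph{signature}. Reading down the columns above gives the following.

\begin{cor}\label{eleven}
The following eleven reducts have the signatures shown, and so are distinct.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll@{\qquad\qquad}ll}
$G_e=\Aut(D,E)$ & $\emptyset$ & $G_e^\pm$ & $\{-\}$\\
$G_\pi$ & $\{sw\}$ & $G_\pi^\pm$ & $\{-,sw\}$\\
$G_s$ & $\{rot\}$ & $G_s^\pm$ & $\{-,rot\}$\\
$G_\gamma=\Aut(\Gamma)$ & $\{-,sw,rev\}$ & $G_\gamma^\pm$ & $\{-,sw,rev,-_\Gamma\}$\\
$G_n$ & $\{-,sw,rev,sw_\Gamma\}$ & $G_n^\pm$ & $\{-,sw,rev,-_\Gamma,sw_\Gamma\}$\\
$\Sym(D)$ & all six
\end{tabular}
\end{center}
\end{cor}

\section{$\mathcal L$ contains all the reducts}
Until Section 4.4, $K$ is any palette, $e$ is a generic $K$-graph on $D$, and $G$ is a reduct of $e$.

\subsection{Changes at one pair}
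For colours $a$ and $b$, write $a\approx b$ if, in every finite $K$-graph, recolouring any one pair $(v,w)$ from $a$ to $b$ (and so $(w,v)$ from $a^*$ to $b^*$) gives an equivalent $K$-graph. This is an equivalence relation on $K$, and $a\approx b$ implies $a^*\approx b^*$. So the quotient $\bar K=K/{\approx}$ is a palette, and each $K$-graph $c$ induces a $\bar K$-graph $\bar c$. We call $G$ an \emph{irreducible} reduct of $e$ if $\approx$ is equality.

\begin{lem}\label{quotient}
The $\bar K$-graph $\bar e$ is generic, and $G$ is an irreducible reduct of $\bar e$.
\end{lem}
\begin{proof}
Every cone of $\bar e$ contains a cone of $e$, so $\bar e$ is generic. Let $f\in\Aut(\bar e)$. On any finite set we can pass from $e$ to $e^f$ by recolouring one pair at a time, each within its $\approx$-class. Hence $e\sim e^f$, and $f\in G$. So $G$ is a reduct of $\bar e$.

An embedding of $c$ into $e$ is also an embedding of $\bar c$ into $\bar e$. So $c\sim c'$ if and only if $\bar c\sim\bar c'$, where the latter is computed with $G$ as a reduct of $\bar e$. Consequently, if the classes of $a$ and $b$ are related by the new relation $\approx$ on $\bar K$, then $a\approx b$, and the classes are equal.
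\end{proof}

\textbf{In Sections 4.2 and 4.3 we assume that $G$ is irreducible.}

\subsection{Changes at one vertex}
We attach to $G$ two subgroups of $\Sym(K)$:
\begin{align*}
H&=\{\sigma\in\Sym(K): S_v^\sigma c\sim c\text{ for all $K$-graphs $c$ and all vertices $v$ of $c$}\},\\
P&=\{\rho\in\Sym(K): \rho=\rho^*,\text{ and }\rho c\sim c\text{ for all $K$-graphs }c\}.
\end{align*}
In both definitions it is enough to consider finite $c$. Our aim is to show that $H$ and $P$ determine $G$.

\begin{lem}\label{commute}
If $\sigma,\tau\in H$, then $\sigma$ commutes with $\tau^*$.
\end{lem}
\begin{proof}
Take any $K$-graph in which $(v,w)$ has colour $a$. Switch at $v$ by $\sigma^{-1}$, at $w$ by $\tau^{-1}$, at $v$ by $\sigma$, and at $w$ by $\tau$. The result is an equivalent $K$-graph, and the only net change is that $(v,w)$ is recoloured to $b=\tau^*\sigma(\tau^*)^{-1}\sigma^{-1}(a)$. Thus $a\approx b$, and so $a=b$.
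\end{proof}

\begin{lem}\label{onevertex}
Let $d$ be generic and let $d'\sim d$. If $d$ and $d'$ agree on all pairs not containing the vertex $x$, then $d'=S_x^\sigma d$ for some $\sigma\in H$.
\end{lem}
\begin{proof}
Cones and large sets are taken with respect to $d$. By Lemma \ref{large}(i) and (ii), for each colour $a$ we can choose a colour $\sigma(a)$ such that
\[X_a=\{y\neq x: d(x,y)=a\text{ and }d'(x,y)=\sigma(a)\}\]
is large. Let $c$ be a finite $K$-graph with a vertex $v$. By Lemma \ref{large}(iii), we can embed $c$ into $d$ so that $v$ goes to $x$ and each other vertex $w$ goes into $X_{c(v,w)}$. The same map embeds $S_v^\sigma c$ into $d'$, so $c\sim S_v^\sigma c$. If $\sigma(a)=\sigma(b)$, then recolouring a pair $(v,w)$ of $c$ from $a$ to $b$ does not affect $S_v^\sigma c$; hence $a\approx b$, and $a=b$. So $\sigma$ is a permutation, and $\sigma\in H$.

Replace $d'$ by $S_x^{\sigma^{-1}}d'$. Now the set $Y=\{y\neq x:d'(x,y)=d(x,y)\}$ contains each of the sets $X_a$ chosen above, and we must show that it contains every $u\neq x$.

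\medskip
\textbf{Claim.} If $u\neq x$, and $Y\cap C$ is large for every cone $C$ over $\{x,u\}$, then $u\in Y$.

\emph{Proof of Claim.} Put $a=d(x,u)$ and $b=d'(x,u)$. Let $c$ be a finite $K$-graph with $c(v,w)=a$, and obtain $c'$ by recolouring $(v,w)$ to $b$. By Lemma \ref{large}(iii), applied to the appropriate sets $Y\cap C$, we can embed $c$ into $d$ so that $v$ goes to $x$, $w$ goes to $u$, and all other vertices go into $Y$. The same map embeds $c'$ into $d'$, so $c\sim c'$. Thus $a\approx b$, and $a=b$, proving the claim.

\medskip
Suppose $u\neq x$ lies outside the witnesses of all the $X_a$. If $C$ is a cone over $\{x,u\}$, then $Y\cap C$ contains the intersection of some $X_a$ with a cone over $\{u\}$, and this is large by Lemma \ref{large}(i). By the claim, $u\in Y$. So $Y$ is cofinite. But then the claim applies to every $u\neq x$.
\end{proof}

\subsection{Adding a vertex}
Let $\infty$ be a new vertex. Given a $K$-graph $d$ on $D$ and a function $p:D\to K$, let $d+p$ be the extension of $d$ to $D\cup\{\infty\}$ in which $(\infty,u)$ has colour $p(u)$. The next lemma says that an equivalence can be extended to the new vertex one coordinate at a time.

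\begin{lem}\label{extra}
Let $d$ be a generic $K$-graph on $D$ with $d\sim e$. Then there are maps $\tau_u:K\to K$, for $u\in D$, such that for every $q:D\to K$,
\[d+\tau q\ \sim\ e+q,\qquad\text{where }(\tau q)(u)=\tau_u(q(u)).\]
\end{lem}
\begin{proof}
Say that $p$ \emph{matches} $q$ if $d+p\sim e+q$. In that case $\sigma p$ also matches $q$, for every $\sigma\in H$.

First, every $q$ is matched by some $p$. Let $A\subset D$ be finite, and let $j$ embed the restriction of $e+q$ to $A\cup\{\infty\}$ into $e$. As $d\sim e$, there is $g\in G$ such that $gj|_A$ embeds $d|_A$ into $e$. If we put $p(u)=e(gj(\infty),gj(u))$ for $u\in A$, then $d+p$ and $e+q$ are equivalent on $A\cup\{\infty\}$. So the functions $p$ with this last property form a non-empty closed subset of the compact space $K^D$. These subsets shrink as $A$ grows, so they have a common element, and it matches $q$. Symmetrically, every $p$ matches some $q$.

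Choose $p_0$ such that $d+p_0$ is generic. This is possible because deleting a vertex from a generic $K$-graph leaves a copy of $d$. Note that $p_0$ takes every value infinitely often. Let $p_0$ match $q_0$, and let $Q$ be the set of functions $D\to K$ almost equal to $q_0$.

\medskip
\textbf{Claim.} Let $q,q'\in Q$ be matched by $p,p'$ respectively, where $p$ is almost equal to $p_0$. Then there is $\sigma\in H$ such that $p'(u)=\sigma(p(u))$ for all $u$ with $q(u)=q'(u)$.

\emph{Proof of Claim.} Delete the finitely many vertices at which $q$ and $q'$ differ. On what remains, $d+p$ is generic and $d+p\sim e+q=e+q'\sim d+p'$. The claim is now Lemma \ref{onevertex} with $x=\infty$.

\medskip
Apply the claim to $p_0,q_0$ and any other matched pair $p',q'$ with $q'\in Q$, and replace $p'$ by $\sigma^{-1}p'$. We see that each $q\in Q$ is matched by some function $\hat q$ which is almost equal to $p_0$. Now apply the claim to any $q,q'\in Q$ and their matches $\hat q,\hat q'$. The resulting $\sigma$ fixes $p_0(u)$ for all but finitely many $u$, so it is the identity. Hence
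\[q(u)=q'(u)\quad\Longrightarrow\quad\hat q(u)=\hat q'(u).\]
In other words, there are maps $\tau_u:K\to K$ such that $\hat q=\tau q$ for all $q\in Q$. An arbitrary $q:D\to K$ agrees on any given finite set with a member of $Q$, so $\tau q$ matches $q$ in general.
\end{proof}

\begin{thm}\label{formula}
Let $G$ be an irreducible reduct of $e$. A permutation $f$ of $D$ lies in $G$ if and only if there are $\rho\in P$ and elements $\sigma_x\in H$, for $x\in D$, such that
\[\sigma_y^*\sigma_x\big(e^f(x,y)\big)=\rho\big(e(x,y)\big)\qquad\text{for all }x\neq y.\]
In particular, $G$ is determined by $H$ and $P$.
\end{thm}
\begin{proof}
Put $d=e^f$, which is generic. Given any elements $\sigma_x\in H$, define
\begin{equation}\label{switched}
d'(x,y)=\sigma_y^*\sigma_x\big(d(x,y)\big).
\end{equation}
By Lemma \ref{commute}, on each finite set $d'$ is the result of switching $d$ at each vertex $x$ by $\sigma_x$, in any order. So $d'$ is a $K$-graph and $d'\sim d$. If $d'=\rho e$ with $\rho\in P$, it follows that $d\sim e$, so $f\in G$.

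Conversely, let $f\in G$, so that $d\sim e$, and take the maps $\tau_u$ from Lemma \ref{extra}. Fix $x\in D$, and choose $q$ with $q(y)=e(x,y)$ for all $y\neq x$. In the equivalence $d+\tau q\sim e+q$, delete the vertex $x$ and rename $\infty$ as $x$. The right side becomes $e$, which is equivalent to $d$. The left side becomes a $K$-graph which agrees with $d$ away from $x$, and which gives $(x,y)$ the colour $\tau_y(e(x,y))$. By Lemma \ref{onevertex}, there is $\sigma_x\in H$ such that
\[\sigma_x\big(d(x,y)\big)=\tau_y\big(e(x,y)\big)\qquad\text{for all }y\neq x.\]
Use these $\sigma_x$ in \eqref{switched}, and put $\rho_y=\sigma_y^*\tau_y$. Then $d'(x,y)=\rho_y(e(x,y))$. Since $d'(x,y)=d'(y,x)^*$, we have
\begin{equation}\label{symmetry}
d'(x,y)=\rho_y\big(e(x,y)\big)=\rho_x^*\big(e(x,y)\big)\qquad\text{for all }x\neq y.
\end{equation}

There are only finitely many maps $K\to K$. So for one of them, say $\rho$, the set $X=\{x:\rho_x^*=\rho\}$ is large with respect to $e$; let $F$ be a witness. If $y\notin F$, then $e(x,y)$ takes every value as $x$ ranges over $X\setminus\{y\}$, so \eqref{symmetry} gives $\rho_y=\rho$. Next, for any $x\in D$, $e(x,y)$ takes every value as $y$ ranges over $D\setminus(F\cup\{x\})$, so \eqref{symmetry} gives $\rho_x^*=\rho$. Therefore $\rho=\rho^*$ and $d'=\rho e$.

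It remains to see that $\rho\in P$. We have $\rho e=d'\sim d\sim e$. Every finite $K$-graph $c$ embeds into $e$, so $\rho c\sim c$. If $\rho(a)=\rho(b)$, then recolouring a pair of $c$ from $a$ to $b$ does not affect $\rho c$; hence $a\approx b$, and $a=b$. So $\rho$ is a permutation, and lies in $P$.
\end{proof}

\subsection{Counting the reducts}
\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be a reduct of the generic digraph. The relation $\approx$ on $\Z_3$ is invariant under negation, which leaves three possibilities. We apply Lemma \ref{quotient} and Theorem \ref{formula}.
\begin{itemize}
\item \emph{All three colours are related.} Then $\bar e$ is constant, so $G\geq\Aut(\bar e)=\Sym(D)$. This gives one group.
\item \emph{The classes are $\{0\}$ and $\{1,-1\}$.} Then $G$ is an irreducible reduct of $\gamma$, so it is determined by two subgroups $H,P$ of $\Sym(\Z_2)$. This gives at most four groups.
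\item \emph{The relation is equality.} Then $G$ is determined by two subgroups $H,P$ of $\Sym(\Z_3)$. A permutation $\rho=\rho^*$ fixes $0$, so there are at most two choices for $P$. If $\sigma$ is one of the transpositions $(0\ \ 1)$ and $(0\ \ {-1})$, then $\sigma^*$ is the other. These do not commute, so by Lemma \ref{commute} neither is in $H$. Thus $H$ is trivial, or generated by $a\mapsto-a$, or generated by $a\mapsto a+1$. This gives at most six groups.
\end{itemize}
So there are at most eleven reducts, and they are those of Corollary \ref{eleven}.

In particular, a reduct is determined by its signature. If $G$ has signature $F$, then $F\subseteq\gen F\leq G$, so $\gen F$ also has signature $F$, and $G=\gen F$. It follows that reducts are ordered in the same way as their signatures. It also follows that, for any set $F$ of the six permutations, $\gen F$ is the reduct with the least signature containing $F$. From Corollary \ref{eleven} we read off
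\begin{gather*}
G_e^\pm=\gen-,\qquad G_\pi=\gen{sw},\qquad G_\pi^\pm=\gen{sw,-},\qquad G_s=\gen{rot},\qquad G_s^\pm=\gen{-,rot},\\
G_\gamma^\pm=\gen{-_\Gamma},\qquad G_n=\gen{sw_\Gamma},\qquad G_n^\pm=\gen{sw_\Gamma,-_\Gamma},
\end{gather*}
and the inclusions between the eleven signatures are exactly those of $\mathcal L$.
\end{proof}

\section{Summary and Open Questions}
A reduct is determined by three finite pieces of data: the recolourings it allows at one pair ($\approx$), at one vertex ($H$), and everywhere at once ($P$). Lemma \ref{quotient} factors out the first. Lemma \ref{onevertex} identifies the second by the pigeonhole principle. Lemma \ref{extra} and Theorem \ref{formula} then show that only the third is left. For the generic digraph there are at most eleven choices of data, and Section 3 supplies eleven groups.

The part of $\mathcal L$ from $\Aut(\Gamma)$ upwards is Thomas' theorem. Since Sections 4.1--4.3 apply to any palette, they also show that every generic $K$-graph has only finitely many reducts. For two colours exchanged by $*$, they give Bennett's upper bound of $4+1$ reducts for the random tournament.

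Our argument uses both that the relations are binary and that pairs can be coloured independently of each other. This suggests two questions.
\begin{itemize}
\item Can the reducts of the random hypergraphs (\cite{tho96}) be found in the same way, by induction on the arity?
\item Can Ramsey theory be avoided for the Henson digraphs (\cite{ak15}), where recolouring one pair may create a forbidden tournament?
\end{itemize}

\end{document}
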